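\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lcm}{lcm}

\numberwithin{equation}{section}

\begin{document}

\title[A Hasse-type principle: a short proof]{A short proof of the Hasse-type principle for almost all exponential diophantine equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bert\'ok and Hajdu conjectured that an unsolvable exponential diophantine equation is already unsolvable modulo some integer, and they proved this for almost all right hand sides. We give a short elementary proof of their theorem. Our modulus is the product of the primes up to a bound in one fixed arithmetic progression. The only facts needed about the distribution of primes are the classical theorems of Chebyshev and Dirichlet.
\end{abstract}

\maketitle

\section{Introduction}

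Fix non-zero integers $a_i$ and $b_{ij}$ $(1\leq i\leq k,\ 1\leq j\leq\ell)$. For an integer $c$, we compare the equation
\begin{equation}
\label{eq1}
a_1 b_{11}^{\alpha_{11}}\cdots b_{1\ell}^{\alpha_{1\ell}}+\dots+
a_k b_{k1}^{\alpha_{k1}}\cdots b_{k\ell}^{\alpha_{k\ell}}=c
\end{equation}
with the congruences
\begin{equation}
\label{eq2}
a_1 b_{11}^{\alpha_{11}}\cdots b_{1\ell}^{\alpha_{1\ell}}+\dots+
a_k b_{k1}^{\alpha_{k1}}\cdots b_{k\ell}^{\alpha_{k\ell}}\equiv c\pmod{m}.
\end{equation}
In both, the unknowns $\alpha_{ij}$ are non-negative integers. Bert\'ok and Hajdu \cite{bh} put forward the following version of a conjecture of Skolem \cite{sk}.

\vskip.2truecm

\noindent
{\bf Conjecture.} If \eqref{eq2} is solvable for every $m\geq 2$, then \eqref{eq1} is solvable.

\vskip.2truecm

\noindent
The case $k=1$ follows from work of Schinzel \cite{sch}. For other special families see B\'erczes, Hajdu and Tijdeman \cite{bht} and Le and Miyazaki \cite{lm}, and for number fields see \cite{bh2}. The main theorem of \cite{bh} says that the values of $c$ violating the Conjecture have density zero among those for which \eqref{eq1} is unsolvable.

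The proof in \cite{bh} has two substantial inputs. The first is a theorem of Erd\H{o}s, Pomerance and Schmutz \cite{eps} on small values of Carmichael's function, as refined by Hajdu and Tijdeman \cite{ht1}. It rests on an estimate of Adleman, Pomerance and Rumely \cite{apr}, which develops an argument of Prachar \cite{pr} and requires information on primes in progressions that is uniform in the modulus. The second is a bound of \'Ad\'am, Hajdu and Luca \cite{ahl} for the number of $c$ with $|c|\leq x$ for which \eqref{eq1} is solvable. Another route to small values of Carmichael's function goes back to Erd\H{o}s \cite{e}, who used Brun's sieve to find many primes $p$ such that $p-1$ has no large prime factor. Ostafe, Pomerance and Shparlinski \cite{ops} recently applied his idea to count solvable $S$-unit equations.

In this note we prove the theorem of Bert\'ok and Hajdu in full, without either input and without a sieve. Our modulus is the product of the primes $p\leq y$ with $p\equiv 1\pmod d$, for a single fixed $d$. Its logarithm is of size $y/\varphi(d)$, whereas the logarithm of the least common multiple of the numbers $p-1$ is at most of size $y/d$. So it suffices to make $d/\varphi(d)$ large. This replaces the first input. The second is unnecessary, because the same modulus also shows that \eqref{eq1} is rarely solvable.

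Two ideas are taken from earlier work. Multiplying primes $p$ for which the numbers $p-1$ have a small common multiple is the device of \cite{e,apr,eps}. Counting the residues of the left hand side of \eqref{eq2} by means of Carmichael's function is the method of \cite{ahl,ht1,bh}. What we add is the above choice of modulus and the removal of the second input.

\section{Results}

For $A\subseteq\mathbb Z$ and $x>0$ write $A(x)=\{a\in A:|a|\leq x\}$. A subset $A$ of $B\subseteq\mathbb Z$ has \emph{density zero inside} $B$ if $\#A(x)/\#B(x)\to 0$ as $x\to\infty$. The following is Theorem 2.1 of \cite{bh}.

\begin{theorem}[Bert\'ok and Hajdu]
\label{thm1}
For fixed $a_i$ and $b_{ij}$, put
\begin{align*}
H_0&=\{c\in\mathbb Z:\ \eqref{eq1}\text{ has no solution}\},\\
H&=\{c\in H_0:\ \eqref{eq2}\text{ has a solution for every }m\geq 2\}.
\end{align*}
Then $H$ has density zero inside $H_0$.
\end{theorem}

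Carmichael's function $\lambda(m)$ is the exponent of the group $(\mathbb Z/m\mathbb Z)^*$. We use it only for squarefree $m$, where
$$
\lambda(m)=\lcm\{p-1:\ p\mid m\}.
$$
Here and below $p$ denotes a prime, and $\varphi$ is Euler's function. The next statement is much weaker than the bounds in \cite{eps,ht1,bh}. However, it is all that Theorem \ref{thm1} requires, and it can be proved directly in a few lines.

\begin{theorem}
\label{thm2}
For every positive integer $s$ and every $\varepsilon>0$ there is a squarefree integer $m\geq 2$ with
$$
(\lambda(m)+1)^s<\varepsilon m.
$$
\end{theorem}

\vskip.2truecm

\noindent
{\bf Remark.} As the proof of Theorem \ref{thm1} shows, one modulus $m$, depending only on $k\ell$ and $\varepsilon$, makes \eqref{eq2} unsolvable for all $c$ outside a set of density less than $\varepsilon$. Every multiple of $m$ has the same property. Thus, as in \cite{bh}, the modulus may be taken divisible by any prescribed positive integer.

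\section{Proofs}

We quote two textbook estimates, both of which have elementary proofs. The first is Chebyshev's bound $\psi(t)=O(t)$; see \cite[Theorem 4.9]{ap}. The second is Dirichlet's theorem in the form given by Mertens; see \cite[Theorem 7.3]{ap}.

\begin{lemma}[Chebyshev]
\label{lem1}
There is an absolute constant $C>0$ such that $\lcm(1,2,\dots,\lfloor t\rfloor)\leq e^{Ct}$ for all $t\geq 1$.
\end{lemma}

\begin{lemma}[Dirichlet, Mertens]
\label{lem2}
For each fixed positive integer $d$,
$$
\sum_{\substack{p\leq y\\ p\equiv 1\ (\mathrm{mod}\ d)}}\frac{\log p}{p}
=\frac{\log y}{\varphi(d)}+O(1)\qquad (y\to\infty),
$$
where the implied constant may depend on $d$.
\end{lemma}

We construct the modulus first.

\begin{proof}[Proof of Theorem \ref{thm2}]
The ratio $d/\varphi(d)$ is unbounded, since for $d=n!$ it equals $\prod_{p\leq n}(1-1/p)^{-1}\geq\sum_{j\leq n}1/j$. Fix $d$ with $d/\varphi(d)\geq 4Cs$, and put
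$$
m_y=\prod_{\substack{p\leq y\\ p\equiv 1\ (\mathrm{mod}\ d)}}p\qquad (y\geq 1).
$$

Let $y\geq d$. If $p\mid m_y$, then $p-1=dj$ with $1\leq j\leq y/d$. Hence $\lambda(m_y)$ divides $d\cdot\lcm(1,2,\dots,\lfloor y/d\rfloor)$, and Lemma \ref{lem1} gives
\begin{equation}
\label{upper}
\lambda(m_y)+1\leq 2d\,e^{Cy/d}.
\end{equation}

On the other hand, there are arbitrarily large $y$ with
\begin{equation}
\label{lower}
\log m_y>\frac{y}{2\varphi(d)}.
\end{equation}
Indeed, if \eqref{lower} failed for all large $y$, then partial summation would give
$$
\sum_{p\mid m_y}\frac{\log p}{p}
=\frac{\log m_y}{y}+\int_1^y\frac{\log m_t}{t^2}\,\mathrm{d}t
\leq\frac{\log y}{2\varphi(d)}+O(1),
$$
contradicting Lemma \ref{lem2}.

For these $y$ the choice of $d$ yields $m_y>e^{2Csy/d}>1$. So by \eqref{upper},
$$
\frac{(\lambda(m_y)+1)^s}{m_y}<(2d)^s e^{-Csy/d},
$$
which is less than $\varepsilon$ once $y$ is large enough.
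\end{proof}

It remains to count residues.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $G$ be the set of all integers $c$ for which \eqref{eq2} is solvable for every modulus. Given $\varepsilon>0$, take $m$ from Theorem \ref{thm2} with $s=k\ell$.

For any integer $b$ and any $p\mid m$, Fermat's little theorem gives $b^{\lambda(m)+1}\equiv b\pmod p$, whether or not $p$ divides $b$. As $m$ is squarefree, the same congruence holds modulo $m$. Thus every power of $b$ is congruent modulo $m$ to one of $1,b,\dots,b^{\lambda(m)}$. The left hand side of \eqref{eq2} therefore takes at most $(\lambda(m)+1)^{k\ell}<\varepsilon m$ values modulo $m$. So $G$ lies in fewer than $\varepsilon m$ residue classes, and
$$
\#G(x)\leq\varepsilon m\left(\frac{2x}{m}+1\right)=2\varepsilon x+\varepsilon m.
$$
Since $m$ does not depend on $x$ and $\varepsilon$ is arbitrary, $\#G(x)=o(x)$.

By definition $H\subseteq G$. Also $\mathbb Z\setminus H_0\subseteq G$, because a solution of \eqref{eq1} solves \eqref{eq2} for every modulus. Hence for large $x$
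$$
\frac{\#H(x)}{\#H_0(x)}\leq\frac{\#G(x)}{2\lfloor x\rfloor+1-\#G(x)},
$$
and the right hand side tends to $0$ as $x\to\infty$.
\end{proof}

\end{document}
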